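\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\title{The Optimal Domain for the Spectral Representation of\\ Spheroidal Wave Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prp}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newcommand{\Proof}{\noindent{\em Proof. }}
\newcommand{\QED}{\hfill\rule{2mm}{2.25mm}\par\medskip}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}

\begin{document}
\maketitle

\begin{abstract}
We construct a holomorphic spectral representation for the spin-weighted spheroidal wave operator in the region
$|\im\Omega|<\frac14\log|\re\Omega|+\frac12\log\log|\re\Omega|-C_0$ and in every strip around the real line. It converges unconditionally, and all bounds are uniform in the azimuthal number. Apart from one block of bounded dimension, all projectors have rank one. The region is optimal up to the value of~$C_0$, because Jordan chains occur at a bounded distance from its boundary. On the line $\im\Omega=b$, the supremum of the norms of the rank-one projectors tends to $\sinh(2b)/(2b)$.

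The proof combines WKB estimates which are uniform in all parameters with the Teukolsky-Starobinsky identity and Carleson's embedding theorem.
\end{abstract}

\section{Introduction}\label{sec1}
Contour integral representations for waves in the Kerr geometry require a spectral decomposition of the angular operator for complex values of the aspherical parameter~$\Omega$. For spin zero and a fixed azimuthal number~$k$, Finster and Schmid~\cite{FS} obtained such a decomposition in the region $|\im\Omega|<c/(1+|\re\Omega|)$. Their projectors are holomorphic and uniformly bounded, and all but one have rank one. The strongest later result known to us is due to Finster and Smoller~\cite[Theorem~1.1]{FSm}. It covers every spin and every strip $|\im\Omega|<c$, and gives a complete, uniformly bounded family of projectors which, except for one, have rank at most two. It allows for infinitely many Jordan chains, it does not assert holomorphy, and its constants depend on~$k$.

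Some restriction on $\Omega$ is necessary, because eigenvalues collide in the complex plane. The collision points were studied numerically and by formal WKB methods in~\cite{HG}; see~\cite{Su} for recent computations and for their effect on the Kerr Green's function. Here we determine, up to an additive constant, how closely they approach the real axis, and we prove the spectral representation up to this threshold.

To state the results, fix $s$ with $2s\in\mathbb N\cup\{0\}$ and let $k\in s+\mathbb Z$. In the variable $x=\cos\vartheta$, the spin-weighted spheroidal wave operator on $L^2((-1,1))$ is
\begin{equation}\label{op}
\A(\Omega)=-\frac{d}{dx}(1-x^2)\frac{d}{dx}+\frac{\big(\Omega(1-x^2)+k-sx\big)^2}{1-x^2}\,.
\end{equation}
The operator of~\cite{FS} is the case $s=0$. A solution of $\A\psi=\lambda\psi$ is {\em regular} at $x=\pm1$ if $(1\mp x)^{-|k\mp s|/2}\psi$ is analytic there. We take the usual realization of~$\A$, whose eigenfunctions are the solutions regular at both poles. Thus $\A(0)$ is selfadjoint with eigenvalues $l(l+1)-s^2$, where $l-\max(|k|,s)=0,1,\ldots$, and $\A(\Omega)-\A(0)$ is bounded. For real $\Omega$ the eigenvalues are denoted by $\lambda_1<\lambda_2<\cdots$. Throughout we write
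\[ \Omega=a+ib,\qquad \alpha=3+|a|,\qquad h(a)=\tfrac14\log\alpha+\tfrac12\log\log\alpha,\qquad \Phi(b)=\frac{\sinh 2b}{2b}\,, \]
with $\Phi(0)=1$.

\begin{Thm}\label{thm1}
There is a constant $C_0=C_0(s)$ with the following property. For any $c>0$, let $U\subset\mathbb C$ be the region
\[ |b|<\max\big(c,\;h(a)-C_0\big). \]
Then there are $N\in\mathbb N$ and $C>0$, depending only on $s$ and~$c$, such that the following holds for every~$k$. Set $N_k=N$ if $|k|\le N$, and $N_k=0$ otherwise.
\begin{description}
\item[(i)] The $\lambda_n$ with $n>N_k$ extend holomorphically to $U$ as distinct, algebraically simple eigenvalues. Their spectral projectors $Q_n$ are holomorphic and have rank one.
\item[(ii)] For these $n$ and all $\Omega\in U$,
\[ \|Q_n(\Omega)\|\le 2\,\Phi(b),\qquad \Big|\,|\lambda_n(\Omega)|^{1/2}-\lambda_n(a)^{1/2}\Big|\le C e^{2|b|}. \]
\item[(iii)] For every bounded sequence $(\theta_n)$, the series $\sum_{n>N_k}\theta_nQ_n$ converges strongly, and its norm is at most $C(1+|b|)^6e^{2|b|}\sup|\theta_n|$.
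\item[(iv)] There is a holomorphic family $Q_0$ of projectors on $N_k$-dimensional invariant subspaces of $\A$ such that $Q_0+\sum_{n>N_k}Q_n=1$.
\end{description}
If $|b|\le h(a)-C_0$, then for every $k$ all eigenvalues of $\A$ are algebraically simple.
\end{Thm}
On a strip, all these bounds are independent of $\Omega$, $n$ and~$k$, so that one can also sum over the azimuthal modes. The min-max principle gives
\begin{equation}\label{minmax}
n(n-1)\le\lambda_n(a)\le C(n,k,s)\,\alpha
\end{equation}
(drop the potential, or use test functions supported in $1\le\alpha(1-x)\le2$). Hence, for large~$N$, (ii) contains the eigenvalue bounds of~\cite{FS}. Our second result shows that both $\Phi$ and $h$ are sharp.

\begin{Thm}\label{thm2}
There is a constant $C_1=C_1(s)$ such that for every $k$ the following holds.
\begin{description}
\item[(i)] For every $b\in\mathbb R$, $\;\lim_{|a|\to\infty}\sup_{n>N_k}\|Q_n(a+ib)\|=\Phi(b)$. The limit is the same if the supremum is also taken over~$k$.
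\item[(ii)] There are points $\Omega$ with arbitrarily large $a$ and $h(a)-C_0<b\le h(a)+C_1$ at which $\A$ has a non-trivial Jordan chain.
\end{description}
\end{Thm}
In particular, the rank-one projectors are unbounded on every neighborhood of the real line whose width tends to infinity. The factor $e^{2|b|}$ in Theorem~\ref{thm1}~(iii) has the optimal exponential rate. We do not claim that the power of $1+|b|$ is optimal.

The imaginary part of the potential is in general larger than the eigenvalue gaps, so the Neumann series used in~\cite{FS} is not available. Instead we bound $|\int\psi^2|$ from below for every eigenfunction~$\psi$. The potential has two wells, whose contributions could cancel if $s\ne0$. This is excluded by the Teukolsky-Starobinsky identity~\cite{TP,KMW}, which was used to relate the two wells for large real $\Omega$ in~\cite{CO}. The function $h$ comes from the first resonance at the top of the barrier between the wells (for such resonances see~\cite{BCD}). Our WKB functions are the phase integral approximations of~\cite{FF}. The use of a discrete Hilbert transform for proving unconditional convergence follows~\cite{AM,MS}.

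Section~\ref{sec2} formulates the key estimate, Proposition~\ref{key}. Sections~\ref{sec3}--\ref{sec7} are devoted to its proof. Theorem~\ref{thm1} is deduced in Section~\ref{sec8}, and Theorem~\ref{thm2} in Section~\ref{sec9}.

\section{Basic Considerations}\label{sec2}
With $E=\lambda-(\Omega+k)^2$, the eigenvalue equation becomes
\begin{equation}\label{ode}
\big((1-x^2)\psi'\big)'=V\psi,\qquad V=\frac{(kx-s)^2}{1-x^2}-(\Omega x+s)^2-E .
\end{equation}
Equivalently, $\nabla^2\psi+G\psi=0$, where $\nabla=(1-x^2)\partial_x$ and $G=-(1-x^2)V$ is a polynomial of degree at most four. The function $\tilde\psi(x)=\psi(-x)$ solves the same equation with $s$ replaced by~$-s$. Our estimates on $x\ge0$ apply equally to $\tilde\psi$, and we mark the corresponding quantities by a tilde. We set
\[ g=-\im V=2abx^2+2sbx+\im E . \]
If $\psi$ is regular at $x=1$, then
\begin{equation}\label{flux}
J(x):=\im(\overline\psi\,\nabla\psi)=\int_x^1 g\,|\psi|^2 ,
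\end{equation}
and for an eigenfunction $\int_{-1}^1 g|\psi|^2=0$. If $\chi$ is a real Lipschitz function and $\psi$ is regular at the poles in its support, then
\begin{equation}\label{energy}
\int(1-x^2)\,|(\chi\psi)'|^2+\int\re V\,|\chi\psi|^2=\int(1-x^2)\,\chi'^2\,|\psi|^2 .
\end{equation}

The eigenspaces are one-dimensional, and $\A^*$ is the complex conjugate of~$\A$. Hence an eigenvalue is algebraically simple if and only if $\int\psi^2\ne0$. In this case the eigenvalue and its projector $Q$ are locally holomorphic in $\Omega$ (see~\cite[VII.1]{Kato}). With the normalization $\int\psi^2=1$,
\begin{equation}\label{Qform}
Qf=\psi\int\psi f,\qquad \|Q\|=\int|\psi|^2,\qquad \frac{dE}{d\Omega}=-2\int x(\Omega x+s)\,\psi^2 .
\end{equation}

The next lemma is the Teukolsky-Starobinsky identity. We include a short proof, along the lines of~\cite{Fi}. Let
\[ Z=\Omega-\frac{k}{1-x^2},\qquad \T_\pm=(1-x^2)^{s/2}\,(\pm\partial_x-Z)^{2s}\,(1-x^2)^{s/2}. \]
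\begin{Lemma}\label{TS}
For every eigenfunction $\psi$ there is $\zeta\in\mathbb C$ with $\T_+\psi=\zeta\tilde\psi$ and $\T_-\tilde\psi=\zeta\psi$. Moreover,
\begin{equation}\label{TSint}
\zeta\int_x^1(\psi^2-\tilde\psi^2)=\sum_{j=0}^{2s-1}\Big[(-\partial_x-Z)^j(1-x^2)^{\frac s2}\tilde\psi\Big]\Big[(\partial_x-Z)^{2s-1-j}(1-x^2)^{\frac s2}\psi\Big].
\end{equation}
\end{Lemma}
\Proof Put $Y_s=e^{\Omega x}(1-x)^{(k-s)/2}(1+x)^{-(k+s)/2}$. Then $\T_+=Y_{-s}\partial_x^{2s}Y_s^{-1}$, $\T_-=Y_s^{-1}(-\partial_x)^{2s}Y_{-s}$, and $Y_s^{-1}\A Y_s$ equals
\[ \mathcal L_s=-(1-x^2)\partial_x^2-2\big(\Omega(1-x^2)-k+(s-1)x\big)\partial_x+2\Omega(1-2s)x-s+4\Omega k . \]
The Leibniz rule gives $\partial_x^{2s}\mathcal L_s=\mathcal L_{-s}\partial_x^{2s}$. Regularity at $\pm1$ means that $\psi/Y_s$ is analytic and vanishes to order at least $\max(0,s\mp k)$. After $2s$ differentiations, the order is at least $\max(0,-s\mp k)$. Thus $\T_+\psi$ is a regular solution for spin~$-s$, and so a multiple of~$\tilde\psi$. Reflection gives the second identity. For~(\ref{TSint}), integrate $\psi\T_-\tilde\psi-\tilde\psi\T_+\psi$ by parts. There are no boundary terms at $x=1$, because the orders of vanishing of $\psi/Y_s$ and $\tilde\psi Y_{-s}$ there add up to at least~$2s$. \QED

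To measure the local spacing of the spectrum of the selfadjoint operator $\A(a)$, we set $\mu_m=\lambda_m(a)-(a+k)^2$. For $\mu\in\mathbb R$, we let $\delta(\mu)$ be the fifth smallest of the numbers $|\mu-\mu_m|$. The function $\delta$ is positive and $1$-Lipschitz.

It is convenient to work with sequences of parameters $(k,\Omega,\lambda)$, omitting the index. The symbols $\to$ and $o(\cdot)$ refer to the sequence. The constants in $\ls$, $\asymp$ and $O(\cdot)$ are independent of the index and of~$x$, and estimates are only claimed for large index.

\begin{Prp}\label{key}
Consider a sequence of eigenvalues with $|k|+|\Omega|+|\lambda|\to\infty$. Assume that $\Omega$ is bounded or that $h(a)-|b|\to\infty$. Then eventually $\lambda$ is algebraically simple. Normalizing by $\int\psi^2=1$, we have
\begin{gather}
\|Q\|\le(1+o(1))\,\Phi(b),\label{key1}\\
\int\alpha|x|\,|\psi|^2\ls e^{2|b|}\,\delta(\re E),\qquad |\im E|+\Big|\frac{dE}{d\Omega}\Big|\ls(1+|b|)\,\delta(\re E).\label{key2}
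\end{gather}
\end{Prp}
It suffices to show that every subsequence has a further subsequence with these properties, so we pass to subsequences freely. Until the end of Section~\ref{sec7} we assume that
\[ |b|\ls\log\alpha\qquad\text{and}\qquad ab\ge0 . \]
The second condition can be arranged by complex conjugation.

\section{Elementary Properties of the Reference Potential}\label{sec3}
Let $\kappa=\big||k|-s\big|$ and $M=\alpha+|k|$. For a real parameter $E_0$, we compare $V$ with the even potential
\[ V_0=\frac{\kappa^2x^2}{1-x^2}-\alpha^2x^2-E_0=:-\frac{F}{1-x^2}\,. \]
The identity $\frac{(kx-s)^2}{1-x^2}-s^2=\frac{(k-s)^2x^2}{1-x^2}-\frac{2skx}{1+x}$ and its reflection show that
\begin{equation}\label{compare}
-M|x|\;\ls\;\re V-V_0-(E_0-\re E)\;\ls\;|x|\Big(\alpha+\frac{|k|}{1-x^2}\Big).
\end{equation}
Note that $V_0$ is a convex function of~$x^2$. If $V_0$ takes negative values, then
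\[ F=\alpha^2(x^2-w_1)(w_+-x^2),\qquad \kappa^2=\alpha^2(1-w_1)(1-w_+), \]
where $w_-:=\max(w_1,0)<w_+\le1$. We put $x_\pm=\sqrt{w_\pm}$ and call $[x_-,x_+]$ the {\em well}. Its midpoint $x_c$ divides it into the {\em inner half} $[x_-,x_c]$ and the {\em outer half} $[x_c,x_+]$. We define
\[ D=x_+-x_-,\qquad \Delta=\sqrt{w_+-w_-},\qquad \nu=\alpha\sqrt{w_++|w_1|},\qquad \Xi=\frac{\nu D^2}{1-x_-}\,, \]
and $r(x)=\operatorname{dist}(x^2,[w_-,w_+])/\Delta^2$. Inside the well we set
\[ d=\min(x-x_-,\,x_+-x),\qquad \gamma=\frac{\sqrt F}{d},\qquad \xi=\frac{d\sqrt F}{1-x^2},\qquad\text{so that}\quad |V_0|=\gamma\xi . \]
Roughly speaking, $\Xi$ counts the wave lengths in the well, and $\xi$ those between $x$ and the nearer end point. We set $\Xi=0$ if there is no well. Then $\Xi$ is continuous in $E_0$ and tends to infinity as $E_0\to\infty$. In what follows we assume $\Xi\ge1$.

\begin{Lemma}\label{scales}
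We have $D\le\Delta\le1$ and
\begin{gather}
\Delta^2\asymp x_+D,\qquad Mx_+\ls\nu,\qquad \Xi+M^{2/3}\ls\nu,\qquad \Delta^4\ls\Xi/M,\label{sc1}\\
|b|\ls\log(2\nu),\qquad |b|\Delta\ls\log(2\Xi),\qquad ab\,\Delta^2\le\nu\,|b|\Delta .\label{sc2}
\end{gather}
If $\Xi\le\sqrt M$, then $|b|\Delta\ls M^{-1/8}\log M$.
\end{Lemma}
\Proof We have $\Delta^2=D(x_++x_-)$ and $\kappa^2w_+\le\alpha^2(1+|w_1|)w_+\le\nu^2$. Moreover $\Xi\le\nu$, and $\Xi\le2\nu x_+^2$ if $x_+\le\frac12$. Hence in all cases $M^2\Xi\ls\nu M^2x_+^2\ls\nu^3$. Next, $M\Delta^4\ls Mx_+D^2\ls\nu D^2\le\Xi$. This gives~(\ref{sc1}) and the last assertion. For~(\ref{sc2}), note that $|b|\ls\log M$ and $\alpha\Delta\le\nu$, and distinguish the cases $\Xi\le\sqrt M$ and $\Xi>\sqrt M$. \QED

\begin{Lemma}\label{profile}
At $x_c$ we have $\gamma\asymp\nu$ and $\xi\asymp\Xi$. Furthermore,
\begin{equation}\label{gam}
\gamma^2\asymp\alpha^2\Delta^2\,\frac{x^2-w_1}{d^2}\quad\text{(inner half)},\qquad \gamma^2\asymp\nu^2\,\frac Dd\quad\text{(outer half)}.
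\end{equation}
For two points in the same half with $d\le d'$,
\begin{equation}\label{mono}
\nu\ls\gamma'\ls\gamma,\qquad (d'/d)^{1/2}\ls\xi'/\xi\ls(d'/d)^2 .
\end{equation}
Wherever $\xi\gs1$,
\begin{equation}\label{pert}
x\Big(\alpha+\frac{|k|}{1-x^2}\Big)\ls\gamma .
\end{equation}
Finally, with $V_0^+=\max(V_0,0)$, we have on $(-1,1)$
\begin{equation}\label{outside}
V_0\gs-\nu\Xi,\qquad V_0^+\gs\nu\Xi\,r,\qquad M|x|\ls\nu\sqrt{1+r}\,.
\end{equation}
\end{Lemma}
\Proof On the inner half, $w_+-x^2\asymp\Delta^2$ and $1-x^2\asymp1-x_-$. The quotient $(x^2-w_1)/d^2$ equals $1+2x_-/d$ if $w_1>0$, and $1+|w_1|/d^2$ otherwise. On the outer half, $x^2-w_1\asymp x_c^2-w_1$, $w_+-x^2\asymp x_+d$ and $1-x^2\asymp1-x_++d$. This gives all the claims up to~(\ref{mono}).

For~(\ref{pert}) we use $|k|\le\kappa+s$ together with
\[ \frac{\kappa^2x^2}{(1-x^2)^2}\le\alpha^2x^2\,\frac{1-w_1}{1-x^2}\le\alpha^2x^2+\frac{x^2F}{(w_+-x^2)^2}\le\nu^2+\gamma^2,\qquad \frac1{1-x^2}\le\frac{1-x^2}{d^2}=\frac\gamma\xi\,. \]
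The first two bounds in~(\ref{outside}) follow from $-V_0(x_c)\asymp\nu\Xi$ by convexity in~$x^2$. The third follows from $x^2\le w_+(1+r)$. \QED

For the sequence in Proposition~\ref{key}, we choose $E_0$ as the smallest number $\ge\re E$ for which $\Xi\ge1$. There are two cases. In the {\em semiclassical regime} $\Xi\to\infty$, we have $E_0=\re E$. In the {\em quantum regime}, $\Xi$ is bounded. Then $M\to\infty$, because otherwise $|\lambda|\to\infty$ would force $\re E\to+\infty$ and $\Xi\to\infty$.

\section{Spectral Estimates in the Quantum Regime}\label{sec4}
\begin{Lemma}\label{quantum}
In the quantum regime, $\lambda$ is eventually algebraically simple, $\|Q\|\to1$, and~(\ref{key2}) holds.
\end{Lemma}
\Proof By Lemma~\ref{scales}, we have $D\to0$, $|b|\Delta\to0$ and $b=o(\nu)$. Also $\nu\asymp(1-x_c^2)/D^2$. We normalize by $\int|\psi|^2=1$. About $E_0$ we only use that $\re E\le E_0+\nu$. From~(\ref{energy}) with $\chi=1$, (\ref{compare}) and~(\ref{outside}),
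\begin{equation}\label{q1}
\int(1-x^2)|\psi'|^2+|E_0-\re E|+\nu\int r\,|\psi|^2\ls\nu .
\end{equation}
Since $\int g|\psi|^2=0$,
\begin{equation}\label{gbar}
g=2ab(x^2-\bar w)+O(|b|)\qquad\text{with}\qquad\bar w=\int x^2|\psi|^2 .
\end{equation}
By~(\ref{q1}), $\bar w$ has distance $O(\Delta^2)$ from $[w_-,w_+]$. Thus $|g|\le o(\nu)(1+r)$.

We rescale by $x=x_c+Dt$ and put $\rho=(1-x^2)/(1-x_c^2)$. Then $\rho\to1-t/t_1$, where $t_1=\lim(1-x_c)/D\in[\frac12,\infty]$. The function $\sqrt D\,\psi$ satisfies
\[ (\rho\,\partial_t)^2u+\frac{D^2G}{(1-x_c^2)^2}\,u=0 . \]
On the middle third of the well, $V=O(\nu)$ and $\im V=o(\nu)$. Hence the last coefficient, a polynomial in $t$ of degree at most four, converges to a real polynomial. It follows that $\sqrt D\,\psi$ and $\sqrt D\,\tilde\psi$ converge in $C^\infty_{\rm loc}(-\infty,t_1)$ to solutions $u$ and $\tilde u$ of real equations. By~(\ref{flux}), $J=o(\nu)$, and so $\im(\overline uu')=0$. Therefore $u$ is a constant multiple of a real function, and so is~$\tilde u$.

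No mass is lost in the limit. Indeed, $r\gs|t|$ if $x\ge0$ and $|t|\ge2$, so that~(\ref{q1}) controls the tails. If $t_1$ is finite, the first term in~(\ref{q1}) gives $D|\psi|^2\ls1+|\log\rho|$ near the pole. Setting $t_0=-\lim x_c/D$, we conclude that
\[ \int_{t_0}^{t_1}\big(|u|^2+|\tilde u|^2\big)=1,\qquad \int\psi^2\to\int_{t_0}^{t_1}\big(u^2+\tilde u^2\big). \]
We claim that the last integral has modulus one. This is clear if $u$ or $\tilde u$ vanishes. It is also clear if $t_0$ is finite, because then $\tilde u(t)=u(2t_0-t)$. In the remaining case it suffices to show that $\int u^2=\int\tilde u^2$. By~(\ref{pert}), the real function
\[ DZ(x)-DZ(x_c)=-\frac{kD\,(x^2-x_c^2)}{(1-x_c^2)^2\,\rho} \]
is locally bounded in $t$ and converges to a rational function. We divide the identities of Lemma~\ref{TS} by a scalar and pass to the limit. The rescaled $\zeta$ stays bounded because $\tilde u\ne0$, and we denote its limit again by~$\zeta$.

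If $|DZ(x_c)|\to\infty$, we get $\rho^su=\zeta\tilde u$ and $\rho^s\tilde u=\zeta u$, whence $u^2=\tilde u^2$. Otherwise $DZ$ has a rational limit $Z_\infty$, and Lemma~\ref{TS} holds for $u,\tilde u$ with $1-x^2$, $\partial_x$, $Z$ replaced by $\rho$, $\partial_t$, $Z_\infty$. The limit equation reads $(\rho u')'=\hat Vu$ with a rational function~$\hat V$. By~(\ref{outside}), $\hat V/\rho$ has a positive lower bound as $t\to-\infty$. Hence the square integrable functions $u$ and $\tilde u$ decay exponentially there, with all derivatives. Letting $t\to-\infty$ in~(\ref{TSint}) gives $\zeta\int(u^2-\tilde u^2)=0$. If $\zeta$ were zero, then $\rho^{s/2}u\,e^{-\int Z_\infty}$ and $\rho^{s/2}\tilde u\,e^{\int Z_\infty}$ would be non-zero polynomials. This is impossible, since their product decays. The claim follows, and so $\|Q\|\to1$.

By~(\ref{outside}) and~(\ref{q1}), $\int\alpha|x||\psi|^2\ls\nu$. Hence $|dE/d\Omega|\ls\nu$ by~(\ref{Qform}), and $|\im E|\ls|b|\nu$ because $\int g|\psi|^2=0$. It remains to show that $\delta(\re E)\gs\nu$. Otherwise there are five orthonormal eigenfunctions of $\A(a)$ with $\mu_m=\re E+o(\nu)$. We apply the above rescaling to each of them, with the same~$E_0$. This yields five orthonormal pairs $(u,\tilde u)$ solving the same two second order equations. But such pairs form a space of dimension at most four. \QED

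\section{WKB Estimates}\label{sec5}
Now let $\Xi\to\infty$. Let $\ell_-$ and $\ell_+$ be values of $d$ at which $\xi=1$, in the inner and outer half respectively. Let $\gamma_\pm$ be the corresponding values of~$\gamma$. At these points $|V_0|=\gamma_\pm$ and $1-x^2=\gamma_\pm\ell_\pm^2$. We set $x_0=x_-+\ell_-$, $L=\log(2+\xi)$ and
\[ d\tau=\frac{dx}{2\sqrt F}=\frac{dx}{2\gamma d},\qquad \tau(x)=\int_x^{x_+}d\tau,\qquad T=\tau(x_0). \]
By Lemma~\ref{profile},
\begin{equation}\label{tau}
\tau\asymp\frac1\gamma\ls\frac1\nu\Big(\frac\xi\Xi\Big)^{\frac14}\quad\text{(outer half)},\qquad \tau\gs\frac{\log(D/d)}\gamma\quad\text{(inner half)}.
\end{equation}
On $[x_0,x_c]$, the variable $\log(d/\ell_-)\ls L$ ranges over an interval of length $\asymp\log\Xi$. In this variable, $d\tau$ has the density $1/(2\gamma)$, which is increasing up to a constant factor. Together with~(\ref{tau}), this shows that for $X\ge2$ the part of $[x_0,x_+]$ where $\xi\le X$ has $\tau$-measure $\ls T\log X/\log\Xi$. Summing dyadically in~$X$, we obtain the third of the following bounds:
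\begin{equation}\label{Tb}
\frac1\nu\ls T\ls\frac{\log\Xi}\nu,\qquad \frac1{\gamma_\pm}\ls\frac T{\log\Xi},\qquad \int_{x_0}^{x_+}\frac{d\tau}{1+\xi}\ls\frac T{\log\Xi},\qquad \int_{x_-}^{x_+}\alpha x\,d\tau\le\frac\pi4 .
\end{equation}
The first two follow from~(\ref{mono}) and~(\ref{tau}), and the last from the substitution $w=x^2$.

In this section and the next, $\psi\ne0$ is any solution of~(\ref{ode}) which is regular at $x=1$. We assume that, uniformly on $(-1,1)$,
\begin{equation}\label{H}
|\re E-E_0|\ls\nu,\qquad g=2ab(x^2-w_*)+o(1/T)\quad\text{for some }w_*\in[w_-,w_+].
\end{equation}
By~(\ref{sc2}), this implies
\begin{equation}\label{gb}
|g|\ls\nu\,(1+r)\log\Xi .
\end{equation}
The growth of the WKB solutions will be described by
\[ \beta(x)=\int_x^{x_+}2ab(t^2-w_*)\,d\tau(t)=\beta_1(x)-\eta\,\tau(x),\qquad \eta=2ab(w_*-w_-)\ge0 . \]
This is a concave function of~$\tau$. The function $\beta_1$ is increasing in $\tau$, and
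\begin{equation}\label{beta1}
0\le\beta_1(x)=\int_x^{x_+}\frac{ab\,(t^2-w_-)}{\sqrt{F(t)}}\,dt\le\int_x^{x_+}\frac{|b|\,t\,dt}{\sqrt{w_+-t^2}}\le|b|\Delta .
\end{equation}
We put $\beta_0=\beta(x_0)$ and $B=1+e^{2\beta_0}$.

The WKB approximation will be used on the interval
\[ S=[p_-,p_+],\qquad p_\pm=x_\pm\mp K\ell_\pm . \]
Constants depending on $K$ are written as $C_K$. We let $K\to\infty$ so slowly that $C_K\varepsilon\to0$ for each of the finitely many $K$-independent null sequences $\varepsilon$ which occur below. Then $\inf_S\xi\to\infty$, $\int_SL^2(\xi d)^{-1}dx\to0$ and $\int_Sd\tau=(1+o(1))T$.

\begin{Lemma}\label{slow}
On $[x_c,x_+-\ell_+]$ we have $|g|/\gamma+|\beta|\ls(\xi/\Xi)^{1/4}\log\Xi\ls L$. If $x_*\in[x_0,x_c]$ and $\eta\tau(x_*)\le2+2|b|\Delta$, then
\[ |g(x)|\ls\gamma(x)L(x),\qquad|\beta(t)-\beta(x)|\ls L(t)\qquad\text{for }x_*\le x\le t\le x_c . \]
The hypothesis holds if $\beta(x_*)\ge-1$. It holds with $x_*=x_0$ if $\beta(p_-)\ge-1$.
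\end{Lemma}
\Proof The first claim follows from~(\ref{tau}) and~(\ref{gb}), and the last two from~(\ref{beta1}). On $[x_*,x_c]$ we have $|g|/\gamma+|\beta|\ls\log\Xi$, which suffices where $\xi\ge\sqrt\Xi$. Where $\xi\ls\sqrt\Xi$, we have $d/D\ls\Xi^{-1/4}$. There~(\ref{tau}) gives $\tau\gs\gamma^{-1}\log\Xi$, so that $\eta\ls\gamma$. Moreover,
\begin{equation}\label{small}
ab\,(x^2-w_-)\le ab\,\Delta^2\,d/D\ls\nu\,(d/D)\log\Xi .
\end{equation}
Hence $|g|\ls\gamma$ and $|\beta'|\ls1/d$ in this region, and we integrate. \QED

Outside $S$ we control $\psi$ in terms of $\Nn=\sqrt F\,|\psi|^2+|\nabla\psi|^2/\sqrt F$.
\begin{Lemma}\label{edge}
We have $\int_{p_+}^1(\gamma_++V_0^+)|\psi|^2\le C_K\,\Nn(p_+)$. If $\psi$ is an eigenfunction and $\beta(p_-)\ge-1$, then also
$\int_{-p_-}^{p_-}(\gamma_-+V_0^+)|\psi|^2\le C_K\,\big(\Nn(p_-)+\tilde\Nn(p_-)\big)$.
\end{Lemma}
\Proof We write $\ell,\gamma,p$ for $\ell_\pm,\gamma_\pm,p_\pm$. Where $\ell\le d\le2\ell$, we have $|V|+|V_0|\ls\gamma$ by~(\ref{compare}), (\ref{pert}) and Lemma~\ref{slow}. Since $F$ and $G$ are polynomials of bounded degree, $|F|+|G|\le C_K\gamma^2\ell^2$ within distance $K\ell$ of~$x_\pm$. Gronwall's inequality for $(\psi,\nabla\psi/(\gamma\ell))$ gives
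\begin{equation}\label{gron}
|\psi|^2\le C_K\,\frac{\Nn(p)}{\gamma\ell}\qquad\text{as long as }|x-x_\pm|\le K\ell\text{ and }1-x^2\gs\gamma\ell^2 .
\end{equation}
On this set $V_0^+\le C_K\gamma$, so it contributes as claimed.

Outside the wells, (\ref{compare}) and~(\ref{outside}) give $\re V\ge\frac12V_0-C\nu$. By convexity, $V_0\gs\gamma|x-x_\pm|/\ell$ for points $x\ge0$ beyond $x_\pm$ with $|x-x_\pm|\ge\ell$. Thus there is a constant $C_2$ such that $\re V\gs\gamma+V_0^+$ at distance at least $C_2\ell$ beyond~$x_\pm$. Suppose first that $1-x_+$, respectively $x_-$, exceeds $(C_2+2)\ell$. We apply~(\ref{energy}) with a cutoff which rises from $0$ to $1$ between the distances $C_2\ell$ and $(C_2+1)\ell$, and which in the inner case is even. Its right side is bounded by~(\ref{gron}).

If $x_-\le(C_2+2)\ell_-$, then~(\ref{gron}) covers all of $[0,p_-]$. If $1-x_+\le(C_2+2)\ell_+$, then $\gamma\asymp1/\ell$, and $\re V\ge\frac12V_0^+-C\gamma$ on $[1-\ell,1)$. A function $u$ with $u(1-\epsilon\ell)=0$ satisfies $|u(x)|^2\le\log\frac{\epsilon\ell}{1-x}\int(1-t)|u'|^2dt$, and so
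\[ \int_{1-\epsilon\ell}^1(1-x^2)|u'|^2\ge\frac1{\epsilon\ell}\int_{1-\epsilon\ell}^1|u|^2 . \]
For a small fixed $\epsilon$, this absorbs the term $C\gamma$. We conclude as before, with a cutoff which rises on $[1-\epsilon\ell,1-\epsilon\ell/2]$. \QED

\begin{Lemma}\label{wkb}
Let $m$ be a sufficiently large fixed integer, and let $x_*\in S$ satisfy $\beta(x_*)\ge-1$. Then on $[x_*,p_+]$,
\begin{equation}\label{rep}
\psi=c_+u_++c_-u_-,\qquad\nabla\psi=c_+\nabla u_++c_-\nabla u_-,\qquad u_\pm=q^{-1/2}e^{\pm i\varphi},
\end{equation}
where $q=\sqrt G\,(1+O(\xi^{-2}))=\sqrt F\,(1+o(1))$, $\nabla\varphi=q$ and $\varphi(p_+)=0$. Moreover,
\begin{gather}
|u_\pm|=F^{-1/4}e^{\pm\beta}(1+o(1)),\qquad \nabla u_\pm=\pm i\sqrt G\,\big(1+O(\xi^{-1})\big)u_\pm,\label{upm}\\
c_+=c_+(p_+)(1+o(1)),\qquad c_-=c_-(p_+)\big(1+o(1)+O(e^{2\beta}\xi^{-m})\big),\label{cpm}
\end{gather}
and $|c_+(p_+)/c_-(p_+)|\to1$. With $P=c_+(p_+)\,c_-(p_+)$,
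\begin{equation}\label{NJ}
\Nn\asymp|P|\,e^{2\beta},\qquad J=|P|\big(2\sinh2\beta+o(e^{2\beta})\big).
\end{equation}
\end{Lemma}
\Proof By concavity, $\beta\ge-1$ on $[x_*,p_+]$. By~(\ref{compare}), (\ref{pert}) and Lemma~\ref{slow}, $|G-F|\ls FL/\xi$ on each interval $[x,x+d/4]$. As $G-F$ is a polynomial, this bound extends to the complex disk of radius $d/2$ around~$x$. On that disk $|F|$ and $|1-x^2|$ vary only by bounded factors. We define
\[ q_0=\sqrt G,\qquad q_{j+1}^2=G+q_j^{1/2}\,\nabla^2q_j^{-1/2}. \]
Since $(1-x^2)^2/d^2=F/\xi^2$, Cauchy's estimates on shrinking disks give inductively $q_{j+1}/q_j=1+O(\xi^{-2j-2})$. We take $q=q_m$. Expanding the square root,
\begin{equation}\label{phase}
\varphi'=\frac{\sqrt F}{1-x^2}+\frac{V_0-V}{2\sqrt F}+O\Big(\frac{L^2}{\xi d}\Big).
\end{equation}
As $\beta(p_+)\to0$, this yields $\im\varphi=-\beta+o(1)$, and~(\ref{upm}) follows. The $u_\pm$ have Wronskian $2i$ and satisfy $(\nabla^2+G)u_\pm=(q_{m+1}^2-q_m^2)u_\pm$. Hence the coefficients defined by~(\ref{rep}) obey
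\begin{equation}\label{cder}
|c_\pm'|\ls\xi^{-2m-1}d^{-1}\big(|c_\pm|+e^{\mp2\beta}|c_\mp|\big).
\end{equation}
Furthermore, by~(\ref{upm}),
\begin{equation}\label{NJ0}
\Nn\asymp|c_+|^2e^{2\beta}+|c_-|^2e^{-2\beta},\qquad J=|c_+|^2e^{2\beta}-|c_-|^2e^{-2\beta}+o(\Nn).
\end{equation}
By~(\ref{gb}), (\ref{tau}) and~(\ref{outside}), $|g|\ls\Xi^{-1/5}(\gamma_++V_0^+)$. So~(\ref{flux}) and Lemma~\ref{edge} give $J(p_+)=o(\Nn(p_+))$, which means that $|c_+/c_-|\to1$ at~$p_+$.

On the outer half, $e^{2|\beta|}\ls\xi^m$ by Lemma~\ref{slow}. Thus~(\ref{cder}) shows that $c_\pm=c_\pm(p_+)(1+o(1))$ there. For fixed $x$ in the inner half, consider the vector $v(t)=(c_+(t),\,e^{-2\beta(x)}c_-(t))$ on $[x,x_c]$. Lemma~\ref{slow} gives $|v'|\ls\xi^{-m}d^{-1}|v|$, and $|v(x_c)|\ls|c_+(p_+)|$. Hence $|v(x)-v(x_c)|\ls\xi(x)^{-m}|c_+(p_+)|$. This proves~(\ref{cpm}), and~(\ref{NJ}) follows from~(\ref{NJ0}). \QED

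\begin{Lemma}\label{integrals}
Assume that $\beta(p_-)\ge-1$ and $B=o(\log\Xi)$. Then $\Nn(p_\pm)\le C_KB|P|$ and
\begin{gather*}
\int_S\psi^2=4PT\,(1+o(1)),\qquad \int_S|\psi|^2=4|P|\,(1+o(1))\int_S\cosh2\beta\;d\tau,\\
\Big|\int_Sx(\Omega x+s)\,\psi^2\Big|\le C_KB\,|P| .
\end{gather*}
\end{Lemma}
\Proof Lemma~\ref{slow} with $x_*=x_0$ gives $e^{2\beta}\ls B\xi^{m-1}$ on~$S$. This proves the bound on $\Nn(p_\pm)$. It also shows that $c_+c_-$ and $c_+\overline{c_-}$ differ from their values at $p_+$ by a factor $1+o(1)+O(B/\xi)$.

Let $(f,\hat f)$ be $(1,1)$ or $(x(\Omega x+s),\alpha x)$. Then $|f|\ls\hat f(x)$ on the disks used above. The mixed term in $\int_Sf\psi^2$ is
\[ \int_S\frac{2fc_+c_-}q\,dx=4P\int_Sf\,\big(1+o(1)+O(B/\xi)\big)\,d\tau . \]
For the other two terms we set $\Theta_0=\pm f/(2iq\varphi')$, $\Theta_{j+1}=\mp\Theta_j'/(2i\varphi')$ and $\Theta=\sum_{j<m}\Theta_j$. By Cauchy's estimates,
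\[ |\Theta|\ls\frac{\hat f}{\gamma\xi},\qquad \big(\Theta e^{\pm2i\varphi}\big)'=\big(f+O(\hat f\xi^{-m})\big)\,u_\pm^2 . \]
Integrating by parts and using~(\ref{cder}),
\[ \Big|\int_Sfc_\pm^2u_\pm^2\Big|\le C_KB|P|\,\Big(\frac{\hat f(p_-)}{\gamma_-}+\frac{\hat f(p_+)}{\gamma_+}+\int_S\frac{\hat f}\xi\,d\tau\Big). \]
Now~(\ref{Tb}) and $\alpha x_+\le\nu$ give the first and the third formula.

For the second formula, note that $|c_+u_+|^2+|c_-u_-|^2=2|P|F^{-1/2}\cosh(2\beta)(1+o(1))$. In the mixed term we may replace $c_+\overline{c_-}$ by a constant, with an error $o(|P|T)$. One integration by parts then gives $|\int_S|q|^{-1}e^{2i\re\varphi}dx|\le C_KT/\log\Xi=o(T)$. \QED

\section{The Top of the Potential Barrier}\label{sec6}
We keep assumption~(\ref{H}) and consider the situation
\begin{equation}\label{top}
\alpha\to\infty,\qquad x_+\asymp1,\qquad|w_1|\ls1/\alpha .
\end{equation}
Then $\nu\asymp\Xi\asymp M\asymp\alpha$ and $x_0\asymp\ell_-\asymp\alpha^{-1/2}$. On $[x_0,x_c]$ we have $\xi\asymp\alpha x^2$. Using that $\log(x+\sqrt{x^2-w_1})$ is a primitive of $(x^2-w_1)^{-1/2}$, we find on $[x_0,x_+]$
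\begin{equation}\label{tautop}
\tau(x)=\frac{\log(1/x)+O(1)}{2\alpha x_+},\qquad T=\frac{\log\alpha+O(1)}{4\alpha x_+}\,.
\end{equation}
We introduce
\[ t=\sqrt{\alpha x_+}\;\operatorname{artanh}x,\qquad z=\frac E{\alpha x_+},\qquad\sigma=-\im z . \]
The real part of $z$ is bounded, because $E_0=-\alpha^2w_1w_+$. Evaluating~(\ref{H}) at $x=0$ gives
\begin{equation}\label{sigma}
\sigma=\frac\eta{\alpha x_+}+o\Big(\frac1{\log\alpha}\Big),\qquad\text{and so}\qquad \beta_0=\beta_1(x_0)-\frac\sigma4\log\alpha+O(1+|\sigma|).
\end{equation}
The function
\[ \mathfrak m(z)=-2e^{-i\pi/4}\;\Gamma\Big(\frac{3-iz}4\Big)\Big/\,\Gamma\Big(\frac{1-iz}4\Big) \]
is holomorphic for $|\im z|<3$. Its only zero there is a simple zero at $z=-i$.

\begin{Lemma}\label{barrier}
If~(\ref{top}) holds, $\sigma\le\frac32$ and $\beta_0\to\infty$, then $\psi(0)\ne0$ and
\[ \frac{\partial_t\psi(0)}{\psi(0)}=\mathfrak m(z)+O\big(e^{-2\beta_0}+\log^{-2}\alpha\big). \]
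\end{Lemma}
\Proof On the interval $0\le t\le t_*:=\log^4\alpha$, expanding $G$ at $x=0$ gives
\[ \partial_t^2\psi+\big(t^2+z+O(\alpha^{-1/3})\big)\psi=0 . \]
Without the error term, this equation has solutions with
\[ v_\pm=t^{-\frac12\pm\frac{iz}2}e^{\pm it^2/2}\big(1+O(t^{-2})\big),\qquad v_\pm'=\pm it\,v_\pm\big(1+O(t^{-2})\big)\qquad(t\to\infty), \]
locally uniformly in~$z$. Here $v_+$ is a multiple of the parabolic cylinder function $U(-iz/2,\sqrt2e^{-i\pi/4}t)$, and $v_+'(0)/v_+(0)=\mathfrak m(z)$; see~\cite[12.2.6, 12.2.7, 12.9.1]{DLMF}. Write $\psi=A_+v_++A_-v_-$ by variation of constants. On $[0,t_*]$ the vector $(A_+,A_-)$ is constant up to a relative error $O(\alpha^{-1/4})$.

By concavity $\beta\ge0$ on $S$, and the point $t_*$ lies in~$S$. At this point $\xi\asymp t_*^2$, and by~(\ref{tautop}), $\beta=\beta_0+\frac\sigma2\log t_*+O(1)$. Lemma~\ref{wkb} therefore gives
\[ \partial_t\psi=it_*\,\psi\,\big(1+O(t_*^{-2}+e^{-2\beta_0}t_*^{-\sigma})\big). \]
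Since $|v_-/v_+|\asymp t_*^{-\sigma}$, we obtain $|A_-/A_+|\ls t_*^{-1/2}+e^{-2\beta_0}$. Now evaluate at $t=0$. \QED

\section{Spectral Estimates in the Semiclassical Regime}\label{sec7}
Let $\psi$ be an eigenfunction, $E_0=\re E$ and $\Xi\to\infty$.

\begin{Lemma}\label{lower}
Assumption~(\ref{H}) holds, and $\beta\ge-o(1)$ on~$S$.
\end{Lemma}
\Proof We normalize by $\int|\psi|^2=1$ and use~(\ref{gbar}). By~(\ref{energy}), (\ref{compare}) and Jensen's inequality, $V_0(\sqrt{\bar w})\le\int V_0|\psi|^2\ls M\sqrt{\bar w}$. Then~(\ref{outside}) gives $r(\sqrt{\bar w})\ls1/\Xi$. Let $w_*$ be the point of $[w_-,w_+]$ nearest to~$\bar w$. The error in~(\ref{H}) is $O(|b|+\nu\,\Xi^{-1}\log\Xi)$, and this is $o(1/T)$ by Lemma~\ref{scales} and~(\ref{Tb}).

Suppose that $\beta(x_*)=-\epsilon$ for some $x_*\in S$ and a fixed $\epsilon\in(0,1]$. By~(\ref{flux}) and~(\ref{NJ}),
\[ \int_{|x|>x_*}g\,|\psi|^2=J(x_*)+\tilde J(x_*)<0 . \]
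On the other hand, $-\epsilon\ge2ab(x_*^2-w_*)\,\tau(x_*)$. Hence $g\le-\epsilon/T+o(1/T)<0$ for $|x|\le x_*$. This contradicts $\int g|\psi|^2=0$. \QED

The next lemma is the only step in the proof of Proposition~\ref{key} which uses the precise form of~$h$.
\begin{Lemma}\label{upper}
Assume that $|b|\Delta$ is bounded or that $h(a)-|b|\to\infty$. Then either $\beta_0\to0$, or else
\[ |b|\Delta\asymp\log\alpha\asymp\log\Xi\qquad\text{and}\qquad e^{2\beta_0}=o(\log\alpha). \]
In both cases $B=o(\log\Xi)$ and $B\ls1+|b|$.
\end{Lemma}
\Proof {\bf First case:} $\eta/\gamma_-\to0$. On $[-p_-,p_-]$,
\[ -g\le\eta+2ab\Delta^2r+o(\nu)\le o(1)\,(\gamma_-+V_0^+), \]
with a factor $o(1)$ independent of~$K$. Thus, at $p_-$, Lemma~\ref{edge} gives
\[ J+\tilde J=-\int_{-p_-}^{p_-}g\,|\psi|^2\le o(\Nn+\tilde\Nn). \]
By~(\ref{NJ}) and Lemma~\ref{lower}, $\beta(p_-)\to0$. Moreover, $\beta_0-\beta(p_-)\to0$ by~(\ref{small}) and $T-\tau(p_-)\le C_K/\gamma_-$.

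\noindent{\bf Second case:} $\eta\gs\gamma_-$. By~(\ref{Tb}), Lemma~\ref{slow} and~(\ref{sc2}),
\[ \log\Xi\ls\gamma_-T\ls\eta T\ls1+|b|\Delta\ls\log\Xi . \]
In particular $|b|\Delta\to\infty$, so that $\Xi>\sqrt M$ by Lemma~\ref{scales}. Then $|b|\Delta\gs\log\alpha\gs|b|$. It follows that $\Delta\asymp x_+\asymp D\asymp1$ and $|b|\asymp\log\alpha\asymp\log\Xi$.

Suppose that $|w_1|/\ell_-^2\to\infty$. Then for every fixed $R>1$, (\ref{gam}) gives eventually $\gamma\ls R^{-1/2}\gamma_-$ at $d=R\ell_-$. By~(\ref{tau}) we get $\gamma_-T\gs R^{1/2}\log\Xi$, a contradiction for large~$R$. Hence $|w_1|\ls\ell_-^2$ and $\gamma_-\asymp\alpha$. Since $\gamma_-\ell_-^2=1-x_0^2\asymp1$, we are in situation~(\ref{top}).

We may assume that $\beta_0\to\infty$. From~(\ref{sigma}) and $\beta_1\le|b|\le h(a)$ we get $\sigma\le1+o(1)$. Thus Lemma~\ref{barrier} applies to both $\psi$ and~$\tilde\psi$. Their logarithmic derivatives at the origin add up to zero. Hence
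\[ |z+i|\ls|\mathfrak m(z)|\ls e^{-2\beta_0}+\log^{-2}\alpha . \]
Inserting this in~(\ref{sigma}) gives $\beta_0\le|b|-\frac14\log\alpha+Ce^{-2\beta_0}\log\alpha+C$. For $X=e^{2\beta_0}/\log\alpha$, this reads
\[ \tfrac12\log X\le|b|-h(a)+C/X+C . \]
As $|b|-h(a)\to-\infty$, we conclude that $X\to0$. \QED

\begin{Lemma}\label{same}
The two wells contribute equally, i.e.\ $\tilde P/P\to1$.
\end{Lemma}
\Proof Choose $x_1$ in the outer half with $\xi(x_1)=\sqrt\Xi$. By Lemma~\ref{slow}, $\beta(x_1)\to0$. Put $p=\xi(x_1)/d(x_1)$ and $x=x_1+t/p$, and normalize by $|P|+|\tilde P|=\sqrt{F(x_1)}$. By Lemma~\ref{wkb} and the differential equation,
\[ \psi\to A_+e^{it}+A_-e^{-it},\qquad\tilde\psi\to\tilde A_+e^{it}+\tilde A_-e^{-it}\qquad\text{in }C^\infty_{\rm loc}(\mathbb R). \]
Here $A_+A_-=\lim P/\sqrt{F(x_1)}$, and likewise with tildes.

By~(\ref{pert}), $|Z'|\ls p/d$ on the disk of radius $d/2$ around~$x_1$. Also $|\im Z|/p\le|b|\Delta/\sqrt\Xi\to0$. Hence, after division by a common scalar, $\T_\pm\to(\pm\cos\omega\,\partial_t-\sin\omega)^{2s}$ for some real~$\omega$. With $\theta=(i\cos\omega-\sin\omega)^{2s}$ and a rescaled~$\zeta$, Lemma~\ref{TS} becomes in the limit
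\[ \theta^{\pm1}A_\pm=\zeta\tilde A_\pm,\qquad\theta^{\mp1}\tilde A_\pm=\zeta A_\pm . \]
As the coefficients are not all zero, $\zeta$ is finite and $\zeta^2=1$. Thus $A_+A_-=\tilde A_+\tilde A_-$. \QED

\noindent{\em Proof of Proposition~\ref{key}.} By Lemma~\ref{quantum}, only the semiclassical regime remains. By Lemmas~\ref{edge}, \ref{integrals} and~\ref{upper}, the integral of $|\psi|^2$ outside $S\cup(-S)$ is at most $C_KB|P|(\gamma_-^{-1}+\gamma_+^{-1})=o(|P|T)$. Hence Lemmas~\ref{integrals} and~\ref{same} give
\begin{equation}\label{Qasy}
\int\psi^2=8PT\,(1+o(1))\ne0,\qquad\|Q\|=\frac{1+o(1)}T\int_S\cosh2\beta\;d\tau .
\end{equation}
Put $y=\tau/T$. Since $\beta_1\le\beta_1(x_0)$ and $\eta T=\beta_1(x_0)-\beta_0$, we have on $S$
\[ -o(1)\le\beta\le|b|\Delta\,(1-y)+\max(\beta_0,0)\,y . \]
By Lemma~\ref{upper}, either $\beta_0\to0$, or $|b|\Delta\to\infty$ and $\max(\beta_0,0)=o(|b|\Delta)$. In both cases, integration over $y$ yields
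\begin{equation}\label{Qdelta}
\|Q\|\le(1+o(1))\,\Phi(b\Delta).
\end{equation}
This proves~(\ref{key1}). Note that~(\ref{Qdelta}) only requires the hypothesis of Lemma~\ref{upper}.

By~(\ref{outside}), $\alpha|x|\ls\gamma_\pm+V_0^+$. So the integral of $\alpha|x||\psi|^2$ outside $S\cup(-S)$ is at most $C_KB|P|$. Its integral over $S$ is $O(|P|e^{2|b|})$, by~(\ref{NJ}) and~(\ref{Tb}). With the normalization $\int\psi^2=1$, we obtain from~(\ref{Qform}) and Lemma~\ref{integrals}
\[ T\int\alpha|x|\,|\psi|^2\le C_K\,e^{2|b|},\qquad T\,\Big|\frac{dE}{d\Omega}\Big|\le C_K\,(1+|b|). \]
The left sides do not depend on $K$, and $K$ may diverge arbitrarily slowly. Thus $C_K$ can be replaced by a constant. Next, $\im E=g(0)=-\eta-2abw_-+o(1/T)$. Here $\eta T\ls1+|b|$, and $\alpha w_-T\le\pi/4$ by~(\ref{Tb}). Hence $T|\im E|\ls1+|b|$.

It remains to prove that $\delta(E_0)\gs1/T$. Otherwise $\A(a)$ has five orthonormal eigenfunctions with $\mu_m=E_0+o(1/T)$. They satisfy~(\ref{H}) with the same $E_0$ and with $g=\beta=0$. Their mass outside $S\cup(-S)$ tends to zero, and by~(\ref{phase}) their phases $\varphi$ differ by~$o(1)$. By Lemma~\ref{wkb}, all five have $L^2$-distance $o(1)$ from the span of four functions, namely $F^{-1/4}e^{\pm i\varphi}$ on $S$ and their reflections. This is impossible. \QED

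\section{Construction of the Spectral Representation}\label{sec8}
We shall use Carleson's embedding theorem~\cite[Theorem~II.3.9]{Ga} in its Fourier form. Let $z_n$ be points in the upper half plane such that
\[ \sum_{\re z_n\in I,\;\im z_n\le|I|}\im z_n\le\mathcal C\,|I|\qquad\text{for every interval }I. \]
Then the functions $f_n(t)=\sqrt{\im z_n}\,e^{iz_nt}$ satisfy $\sum|\langle f_n,f\rangle|^2\le c_0\,\mathcal C\,\|f\|^2$ in $L^2((0,\infty))$, with an absolute constant~$c_0$.
\medskip

\noindent{\em Proof of Theorem~\ref{thm1}.} In this proof, implied constants depend only on $s$ and~$c$. Call an eigenvalue {\em $C$-good} if it is algebraically simple, $\|Q\|\le2\Phi(b)$, and~(\ref{key2}) holds with the constant~$C$. There is $C_0$ such that all eigenvalues are $C_0$-good whenever $|b|\le h(a)-C_0$. Indeed, counterexamples for $C_0=1,2,\ldots$ would form a sequence violating Proposition~\ref{key}. This proves the last assertion of the theorem.

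The remaining part of $U$ is bounded. Applying the proposition once more, we find $\Lambda$ such that for $\Omega\in U$, all eigenvalues with $|a|+|k|+|\lambda|>\Lambda$ are $\Lambda$-good. For real $\Omega$, the other eigenvalues are also good with a uniform constant, by compactness.

For $|a|,|k|\le\Lambda$ and $\Omega\in U$, the spectrum lies in disks of a fixed radius around the eigenvalues of~$\A(0)$. We choose $N\ge\Lambda$ so large that for $n>N$, the $n$th disk meets neither the other disks nor $\{|\lambda|\le\Lambda\}$. For any $k$ and $n>N_k$, we continue $\lambda_n(a)$ along the vertical segment in~$U$. By the choice of $N$, only good eigenvalues are encountered. With $\|\psi\|=1$, the real part of $\langle\psi,\A\psi\rangle=\lambda$ gives
\[ \int\big(a(1-x^2)+k-sx\big)^2|\psi|^2\le|\lambda|+b^2 . \]
Since $\partial_\Omega\A=2(\Omega(1-x^2)+k-sx)$, it follows that
\begin{equation}\label{lder}
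\Big|\frac{d\lambda}{d\Omega}\Big|\le4\,\|Q\|\,\sqrt{|\lambda|+b^2}\,.
\end{equation}
So the continuation exists along the whole segment and defines a holomorphic function on~$U$. Different branches cannot meet, as they are simple. Integrating~(\ref{lder}) completes the proof of (i) and~(ii).

For (iii) we fix $\Omega$ and $k$ and write
\[ \epsilon_n=\re E_n(\Omega),\qquad\delta_n=\delta(\epsilon_n),\qquad\delta_m^0=\delta(\mu_m),\qquad\hat b=1+|b| . \]
Let $I(\mu)$ be the closed interval with center $\mu$ and radius $\delta(\mu)/4$. In the metric $d\mu/\delta(\mu)$, its length lies between $\frac25$ and~$\frac23$. If $\mu\in I(\mu_m)$, then $|\mu-\mu_m|<\delta(\mu)$. Hence no point lies in more than four of the $I(\mu_m)$. Integrating the bound on $dE/d\Omega$ in~(\ref{key2}), we see that $\epsilon_n$ has distance $O(\hat b^2)$ from $\mu_n$ in this metric. Consequently, every point lies in only $O(\hat b^2)$ of the intervals~$I(\epsilon_n)$.

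Thus Carleson's theorem applies to the points $\mu_m+i\delta_m^0$ with $\mathcal C\ls1$, and to the points $\epsilon_n+i\delta_n$ with $\mathcal C\ls\hat b^2$. Up to a phase, the matrix of scalar products between the two families of exponentials is
\[ \Sigma_{nm}=\frac{\sqrt{\delta_n\delta_m^0}}{\mu_m-\epsilon_n-i(\delta_n+\delta_m^0)}\,. \]
Its norm on $\ell^2$ is therefore $O(\hat b)$, and the same holds for the matrix with the positive entries $\im\Sigma_{nm}$. We define
\[ H_{nm}=\frac{\sqrt{\delta_n\delta_m^0}}{\mu_m-E_n}\quad\text{if }\mu_m\notin I(\epsilon_n),\qquad H_{nm}=0\quad\text{otherwise}. \]
In the first case $\delta_n+\delta_m^0\ls|\mu_m-\epsilon_n|$, and in the second $|\Sigma_{nm}|\ls\im\Sigma_{nm}$. Since $|\im E_n|\ls\hat b\,\delta_n$, we obtain in both cases $|H_{nm}-\Sigma_{nm}|\ls\hat b\,\im\Sigma_{nm}$. Hence $\|H\|\ls\hat b^2$.

Let $\phi_m$ be the real orthonormal eigenfunctions of $\A(a)$, and normalize the eigenfunctions of $\A(\Omega)$ by $\int\psi_n^2=1$. By~(\ref{ode}),
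\[ (\mu_m-E_n)\int\phi_m\psi_n=\int W\phi_m\psi_n,\qquad W=(\Omega x+s)^2-(ax+s)^2,\qquad|W|\ls|b|\,\alpha|x| . \]
For a finite sum $f=\sum f_m\phi_m$ we thus have
\[ \int f\psi_n=\sum_{\mu_m\in I(\epsilon_n)}f_m\int\phi_m\psi_n+\frac1{\sqrt{\delta_n}}\int W\psi_n\sum_mH_{nm}\frac{f_m\phi_m}{\sqrt{\delta_m^0}}\,. \]
The squares of the first terms sum to $O(\hat b^2e^{2|b|}\|f\|^2)$, by the Schwarz inequality and the overlap bound. For the second terms, we use the Schwarz inequality, (\ref{key2}) for $\psi_n$, and the bound on $H$ pointwise in~$x$. The sum of their squares is at most a constant times
\[ b^2e^{2|b|}\int\alpha|x|\sum_n\Big|\sum_mH_{nm}\frac{f_m\phi_m}{\sqrt{\delta_m^0}}\Big|^2\;\ls\;\hat b^6e^{2|b|}\sum_m\frac{|f_m|^2}{\delta_m^0}\int\alpha|x|\,\phi_m^2 . \]
Applying~(\ref{key2}) to the $\phi_m$, we conclude that
\[ \sum_n\Big|\int f\psi_n\Big|^2\ls\hat b^6e^{2|b|}\,\|f\|^2\qquad\text{for all }f\in L^2 . \]
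By duality, $\|\sum c_n\psi_n\|^2\ls\hat b^6e^{2|b|}\sum|c_n|^2$. As $Q_nf=\psi_n\int\psi_nf$, this proves~(iii).

Finally, set $Q_0=1-\sum_{n>N_k}Q_n$. This is a projector which commutes with the resolvent. It is holomorphic, being the strong limit of a locally bounded sequence of holomorphic functions. Hence its rank is constant on the connected set~$U$. On the real line the rank equals $N_k$, and (iv) follows. \QED

\section{Optimality}\label{sec9}
{\em Proof of Theorem~\ref{thm2}~(i).} The upper bound, uniformly in $k$, is~(\ref{key1}). For the lower bound we fix $k$ and $b$, and we may assume $ab\ge0$. Testing $\A(a)-(a+k)^2$ on a bump function $\chi(\sqrt\alpha\,x)$ shows that $\mu_n=O(\alpha)$ for some~$n$. By~(\ref{minmax}), $n\to\infty$. By~(\ref{Qform}) and Theorem~\ref{thm1}~(ii), also $E_n(\Omega)=O(\alpha)$. Then $w_1=O(1/\alpha)$ and $w_+\to1$, so that~(\ref{top}) holds. Lemma~\ref{upper} gives $\beta_0\to0$.

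The first integral in~(\ref{beta1}) tends to $|b|\sqrt{1-x^2}$, uniformly in~$x$. Hence $\eta T\to|b|$. By~(\ref{tautop}), a fixed value $y=\tau/T\in(0,1)$ corresponds to points $x\to0$, and so $\beta\to|b|(1-y)$. Now~(\ref{Qasy}) yields
\[ \|Q_n\|\to\int_0^1\cosh\big(2b(1-y)\big)\,dy=\Phi(b). \]
\QED

\noindent{\em Proof of Theorem~\ref{thm2}~(ii).} We first show that above the threshold, one eigenvalue stays at the top of the barrier. Take $E_0=0$, so that $w_1=0$ and $\alpha x_+=\sqrt{\alpha^2-\kappa^2}$, and let $E$ vary in the disk
\begin{equation}\label{disk}
|z+i|\le1/\log\alpha .
\end{equation}
Consider any sequence with $a\ge k^2$, $0<b\le\log\alpha$ and $b-h(a)\to\infty$. Then~(\ref{top}) holds, and~(\ref{H}) holds with $w_*=-\im E/(2ab)\asymp1/b$. Moreover, $\beta_1(x_0)=(ab/\alpha)\sqrt{w_+-x_0^2}=b+o(1)$. By~(\ref{sigma}),
\[ \beta_0=b-\tfrac14\log\alpha+O(1),\qquad\text{so that}\qquad e^{-2\beta_0}=o(1/\log\alpha). \]
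Let $\psi_R$ and $\psi_L$ be the solutions regular at $x=1$ and $x=-1$. We apply Lemma~\ref{barrier} to $\psi_R$ and to the reflection of~$\psi_L$. Since the sequence of points in~(\ref{disk}) is arbitrary, we obtain uniformly on the disk
\[ \frac{\partial_t\psi_R(0)}{\psi_R(0)}-\frac{\partial_t\psi_L(0)}{\psi_L(0)}=2\,\mathfrak m(z)+o\Big(\frac1{\log\alpha}\Big). \]
The left side is holomorphic in $z$, and its zeros are the eigenvalues. By Rouch\'e's theorem it has exactly one zero in the disk, and none on the boundary. As this holds for every such sequence, there is a constant $C_1=C_1(s)>0$ such that it holds for $b=h(a)+C_1$ and all $a\ge a_0(k)$. Along this curve we thus have a continuous eigenvalue $\lambda_*$ with $|\lambda_*|\asymp a^2$.

Now fix $k$, and suppose that for some $a_1$ all eigenvalues are algebraically simple in the region $a\ge a_1$, $0\le b\le h(a)+C_1$. Then $\lambda_*$ can be continued vertically down to the real axis. It cannot escape to infinity on the way, because $\A(\Omega)-\A(0)$ is bounded and the gaps of $\A(0)$ tend to infinity. The end point depends continuously on $a$, and so it equals $\lambda_n(a)$ for a fixed~$n$.

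In this region, every eigenvalue with $|\lambda|\le a^{3/2}$ satisfies $\|Q\|\le2$ for large~$a$. In the quantum regime this follows from Lemma~\ref{quantum}. In the semiclassical regime, $E_0=-\alpha^2(1+O(\alpha^{-1/2}))$. Since $\alpha^2w_-\ge-E_0$, we get $\Delta^2\ls\alpha^{-1/2}$. Thus $b\Delta\to0$, and~(\ref{Qdelta}) applies.

Starting from $\lambda_n(a)=O(a)$ and integrating~(\ref{lder}) upwards, we see that $|\lambda_n|^{1/2}$ changes by only $O(\log a)$. In particular, the branch never reaches $|\lambda|=a^{3/2}$. This contradicts $|\lambda_*|\asymp a^2$. Hence there are Jordan chains with arbitrarily large $a$ and $0\le b\le h(a)+C_1$. By Theorem~\ref{thm1}, they satisfy $b>h(a)-C_0$. \QED

The last paragraph also shows that the continuations of any fixed number of low eigenvalues remain simple for large~$a$. Therefore these Jordan chains cannot be absorbed into $Q_0$ by increasing~$N$.

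\begin{thebibliography}{99}
\bibitem{AM} J.\ Adduci, B.\ Mityagin, ``Eigensystem of an $L^2$-perturbed harmonic oscillator is an unconditional basis,'' arXiv:0912.2722.
\bibitem{BCD} P.\ Briet, J.-M.\ Combes, P.\ Duclos, ``On the location of resonances for Schr\"odinger operators in the semiclassical limit II: Barrier top resonances,'' {\em Comm.\ Partial Differential Equations} {\bf 12} (1987).
\bibitem{CO} M.\ Casals, A.C.\ Ottewill, ``High frequency asymptotics for the spin-weighted spheroidal equation,'' arXiv:gr-qc/0409012.
\bibitem{FS} F.\ Finster, H.\ Schmid, ``Spectral estimates and non-selfadjoint perturbations of spheroidal wave operators,'' arXiv:math-ph/0405010, {\em J.\ Reine Angew.\ Math.} {\bf 601} (2006) 71--107.
\bibitem{FSm} F.\ Finster, J.\ Smoller, ``A spectral representation for spin-weighted spheroidal wave operators with complex aspherical parameter,'' arXiv:1507.05756.
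\bibitem{Fi} P.P.\ Fiziev, ``Teukolsky-Starobinsky identities: A novel derivation and generalizations,'' {\em Phys.\ Rev.\ D} {\bf 80} (2009).
\bibitem{FF} N.\ Fr\"oman, P.O.\ Fr\"oman, {\em Phase-Integral Method}, Springer (1996).
\bibitem{Ga} J.B.\ Garnett, {\em Bounded Analytic Functions}, Academic Press (1981).
\bibitem{HG} C.\ Hunter, B.\ Guerrieri, ``The eigenvalues of the angular spheroidal wave equation,'' {\em Stud.\ Appl.\ Math.} {\bf 66} (1982).
\bibitem{KMW} E.G.\ Kalnins, W.\ Miller, G.C.\ Williams, ``Teukolsky-Starobinsky identities for arbitrary spin,'' {\em J.\ Math.\ Phys.} {\bf 30} (1989).
\bibitem{Kato} T.\ Kato, {\em Perturbation Theory for Linear Operators}, 2nd edition, Springer (1976).
\bibitem{MS} B.\ Mityagin, P.\ Siegl, ``Local form-subordination condition and Riesz basisness of root systems,'' arXiv:1608.00224.
\bibitem{DLMF} {\em NIST Digital Library of Mathematical Functions}, Chapter~12.
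\bibitem{Su} J.\ Su, N.\ Khera, A.\ Chowdhuri, M.\ Casals, H.\ Yang, ``Gravitational waves from Green's function decomposition for a Kerr black hole: Equatorial innermost stable circular orbit plunge,'' arXiv:2608.17943.
\bibitem{TP} S.A.\ Teukolsky, W.H.\ Press, ``Perturbations of a rotating black hole III,'' {\em Astrophys.\ J.} {\bf 193} (1974).
\end{thebibliography}

\end{document}
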